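# Asymptotic normality and distribution-free inference for the fast cube method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(\pi_1,x_1,y_1),\dots,(\pi_N,x_N,y_N)$ be an i.i.d. population, from which the fast cube algorithm draws a sample with inclusion probabilities $\pi_k$, balanced on the $p$-vectors $x_k$. We prove that the Horvitz–Thompson estimator is asymptotically normal, conditionally on the population, for every $p$ and with no model linking $y$ to $x$. Apart from second moments we need only a nonsingularity condition, which admits continuous, categorical and mixed balancing variables. The estimation error is written as a martingale, and the main step is a law of large numbers for the Markov chain of undecided units. The limiting variance is in general not the Deville–Tillé approximation: it can be larger or smaller. An innovation transform of the observed partial sums converges to a Wiener process. This leads to pivotal statistics, a consistent variance estimator and asymptotically exact confidence intervals.

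## 1. Introduction

Let $(\pi_1,x_1,y_1),\dots,(\pi_N,x_N,y_N)$ be i.i.d. random vectors describing the units of a finite population. Here $\pi_k\in(0,1)$ is an inclusion probability, $x_k\in\mathbb R^p$ is known for every unit, and $y_k\in\mathbb R$ is observed only if unit $k$ is sampled. Write
$$a_k=x_k/\pi_k,\qquad z_k=y_k/\pi_k,\qquad w_k=\pi_k(1-\pi_k).$$
A sampling design produces indicators $I_k$ with mean $\pi_k$ given the population. The total $Y=\sum y_k$ is then estimated by the Horvitz–Thompson estimator $\widehat Y=\sum I_kz_k$.

The design is *balanced* if $\sum I_ka_k=\sum x_k$, up to rounding. The standard way to draw balanced samples is the cube method of Deville and Tillé (2004). It is in routine use at national statistical institutes [Tillé (2011)] and has been proposed for treatment assignment in experiments [Davezies, Hollard and Vergara Merino (2024)].

The usual confidence intervals rest on two suppositions. The first is that $\widehat Y$ is approximately normal. The second is that its variance is approximately $N\sigma_{\rm DT}^2$, where
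$$\sigma^2_{\rm DT}=\min_{b\in\mathbb R^p}E\big[w(z-a^\top b)^2\big].\tag{1}$$
Deville and Tillé (2005) obtained this approximation by treating the design as Poisson sampling conditioned on balance, and not from the algorithm itself. For the fast implementation of the method, we prove the first supposition, disprove the second, and supply a replacement for (1).

### 1.1. More on the cube method

The method moves a vector $\phi$ of *current probabilities* from $(\pi_k)$ to $(I_k)$ by martingale steps. We study the fast flight phase of Chauvet and Tillé (2006), on which the usual software is based. Since the units are i.i.d., the list of units is in random order.

Units arrive in the order of the list, unit $k$ with $\phi_k=\pi_k$. A unit is *decided* once $\phi_k\in\{0,1\}$, and then $I_k=\phi_k$. Between arrival and decision it is *waiting*. Let $B$ be the set of waiting units just before $k$ arrives. The vectors $a_i$, $i\in B$, are always linearly independent, so $|B|\le p$.

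(i) If $a_k$ lies outside their span, then $k$ joins $B$ and nothing moves.

(ii) Otherwise $a_k=\sum_{i\in B}c_ia_i$. Put $u_k=1$, $u_i=-c_i$ for $i\in B$, and $u_i=0$ elsewhere. Let $\lambda_+,\lambda_->0$ be the largest numbers for which $\phi+\lambda_+u$ and $\phi-\lambda_-u$ have all coordinates in $[0,1]$. Replace $\phi$ by $\phi+\lambda u$, where $\lambda=\lambda_+$ with probability $\lambda_-/(\lambda_++\lambda_-)$ and $\lambda=-\lambda_-$ otherwise.

In (ii), $\lambda$ has mean $0$ and variance $\lambda_+\lambda_-$, and $\sum\phi_ia_i$ is preserved. At least one unit with $u_i\ne0$ is decided, which restores linear independence. After the last arrival, a *landing phase* decides the units still waiting. We allow any landing rule under which $I_i$ has conditional mean $\phi_i$.

Chauvet and Tillé describe the algorithm through a window containing the first $p+1$ undecided units, and move along a linear dependence among their vectors. If any $p$ of the vectors are independent, this dependence is unique and the two descriptions agree. Otherwise their algorithm leaves a choice, and (ii) takes the dependence supported by the shortest initial part of the window.

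### 1.2. Asymptotic normality

The martingale structure of the method was used by Breidt and Chauvet (2011) to simulate variances, and by Chauvet (2014) to prove consistency. Central limit theorems are known for pivotal sampling, the case $p=1$ and $x=\pi$; see Chauvet and Le Gleut (2021). They are also known for the Gram–Schmidt walk design, a different algorithm whose steps involve all undecided units; see Harshaw et al. (2024) and Chatterjee, Dey and Goswami (2023).

For general $p$, the closest result is that of Davezies, Hollard and Vergara Merino (2024). They derive asymptotic normality and efficiency from a linear model for the outcomes, together with a conjecture on the asymptotic independence of the assignments. They also conjecture that their results hold without linearity. We use neither their model nor their independence conjecture. We find that normality survives without linearity, whereas efficiency and the linear-residual variance formula do not.

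In Section 3 we apply the innovation transform of Khmaladze (1981), as used by Can, Einmahl, Khmaladze and Laeven (2015). That transform scans the domain of a process and subtracts from each increment a regression on the part not yet scanned. This annihilates a finite-dimensional nuisance term and leaves a Wiener process.

Step (ii) resembles such a transform, with the list as scanning family and the regression fitted on the waiting units. Because that set is small and random, the variance of the resulting martingale cannot be computed by cancellation, and most of our work goes into showing that it stabilizes. We apply the transform in its original form to the observed data, to obtain inference that does not require a formula for the variance.

Section 2 contains the main result. The observed process is transformed in Section 3, and confidence intervals are constructed in Section 4. In Section 5 we compute the limiting variance exactly in two examples and compare it with (1). All proofs are in Section 6.

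## 2. The estimation error and its asymptotic behavior

From now on $z_k$ may be any real characteristic of unit $k$. Let $\mathcal P_N$ denote the listed population, and let $\phi_k(n)$ be the current probability of unit $k$ after the $n$th arrival has been processed. Define
$$M_n=\sum_{k\le n}(\phi_k(n)-\pi_k)z_k.$$
Given $\mathcal P_N$, this is a martingale. Its $k$th increment is zero in case (i). In case (ii) it is
$$M_k-M_{k-1}=\lambda\rho_k,\qquad \rho_k=z_k-\sum_{i\in B}c_iz_i=z_k-a_k^\top\widehat b,\tag{2}$$
where $\widehat b$ is a least squares fit of $z$ on $a$ over $B$. Thus $\rho_k$ is a recursive residual, and adding $a^\top b$ to $z$ does not change $M$.

We study the process
$$\eta_N(t)=N^{-1/2}\sum_{k\le Nt}(I_k-\pi_k)z_k,\qquad 0\le t\le1.$$
In the survey setting, $\eta_N(1)=N^{-1/2}(\widehat Y-Y)$. We make the following assumptions.

**A1.** The units are i.i.d. with a fixed law $\mu$, under which $0<\pi<1$ and $E|a|^2+Ez^2<\infty$.

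**A2.** The vector $a$ is not concentrated on a proper linear subspace of $\mathbb R^p$.

Assumption A2 only removes redundant balancing variables. Let $H$ be the smallest closed subgroup of $\mathbb R^p$ that contains $a$ and $\pi a$ almost surely. Given the units, let $J_1,J_2,\dots$ be independent Bernoulli variables with means $\pi_1,\pi_2,\dots$.

**A3.** For some $m\ge1$, the law of $\sum_{k\le m}(\pi_k-J_k)a_k$ is not singular with respect to Haar measure on $H$.

This sum is the imbalance of a Poisson sample. Assumption A3 is the "spread-out" condition of renewal theory [Stone (1966)], taken relative to $H$ so that lattice variables are admitted.

**Proposition 2.1.** *Under A2, assumption A3 holds in each of the following cases.*

*(a) For some integer $q\geq1$, $\pi$ and some coordinates of $a$ take values in $q^{-1}\mathbb Z$, and the remaining coordinates, if any, have a conditional Lebesgue density given these.*

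*(b) The vector $a$ has a conditional Lebesgue density given $\pi$.*

*(c) The pair $(\pi,a)$ is a real-analytic function of a random vector with a density on a connected open set, and $\pi$ is not constant.*

Case (a) includes any rational equal probabilities with an intercept, dummy variables and continuous covariates. Case (c) includes smooth unequal probabilities with a fixed-size constraint.

Let $W$ denote a standard Wiener process. The following theorem is our main result.

**Theorem 2.2.** *If A1–A3 hold, there is a constant $\sigma^2=\sigma^2(z)$, not depending on the landing rule, such that*
$$\operatorname{Var}(\eta_N(1)\mid\mathcal P_N)\to\sigma^2\quad\text{in }L^1.$$
*Moreover, the conditional law of $\eta_N$ given $\mathcal P_N$ converges weakly, in probability, to the law of $\sigma W$ in $D[0,1]$.*

**Proposition 2.3.** *Assume A1–A3 and put $\bar z=E[z\mid\pi,a]$. Then*
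$$\sigma^2(z)=E[w(z-\bar z)^2]+\sigma^2(\bar z)\le(p+1)\sigma^2_{\rm DT}.$$
*Furthermore, $\sigma^2(z)=0$ if and only if $z=a^\top b$ almost surely for some $b$.*

The term $E[w(z-\bar z)^2]$ is the lower bound of Godambe and Joshi (1965). By the proposition, the fast cube method attains it exactly when $\bar z$ is linear in $a$, and then $\sigma^2=\sigma^2_{\rm DT}$.

**Remark.** The dimension $p$ and the law $\mu$ are fixed, so the sampling fraction does not tend to zero. Assumption A3 excludes some singular laws, for example finitely supported laws for which $H$ is not discrete. We make no claim about these cases, or about other ways of resolving the choice mentioned in Section 1.1.

## 3. Transforming the observed process into a Wiener process

The process $\eta_N$ is not observable, and in general we have no closed form for $\sigma^2$. To treat surveys and experiments together, attach to each unit a target $d_k$ and put
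$$\psi_k=(I_k-\pi_k)z_k+d_k.$$
In a survey, $d_k=y_k$ and $\psi_k=I_ky_k/\pi_k$. In an experiment with potential outcomes $y_k(0)$ and $y_k(1)$, take
$$d_k=y_k(1)-y_k(0),\qquad z_k=\frac{y_k(1)}{\pi_k}+\frac{y_k(0)}{1-\pi_k}.$$
Then $\psi_k=I_ky_k(1)/\pi_k-(1-I_k)y_k(0)/(1-\pi_k)$. In both cases $\psi_k$ is observed.

**A4.** The vectors $(\pi_k,a_k,z_k,d_k)$ are i.i.d. and $Ed^2<\infty$.

Write
$$\widehat\theta_N=\frac1N\sum_k\psi_k,\qquad\theta_N=\frac1N\sum_k d_k,\qquad\theta=Ed,\qquad\tau^2=\sigma^2+\operatorname{Var}d.$$
The observed process $\widehat\eta_N(t)=N^{-1/2}\sum_{k\le Nt}\psi_k$ behaves like $\tau W(t)$ plus the unknown drift $tN^{1/2}\theta$. We annihilate the drift by the innovation transform
$$W_N(t)=\widehat\eta_N(t)-\int_0^t\frac{\widehat\eta_N(1)-\widehat\eta_N(s)}{1-s}\,ds,\qquad 0\le t<1.\tag{3}$$

**Theorem 3.1.** *Let $0<T<1$. If A1–A4 hold, then*
$$\big(N^{1/2}(\widehat\theta_N-\theta),\,W_N\big)\Rightarrow(\tau Z,\,\tau W)$$
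*in $\mathbb R\times D[0,T]$, where $Z$ is standard normal and independent of $W$.*

Let $\Psi$ be a continuous functional, positively homogeneous of degree one, with $\Psi(W)>0$ almost surely. If $\tau>0$, then $N^{1/2}(\widehat\theta_N-\theta)/\Psi(W_N)$ converges in law to $Z/\Psi(W)$. This limit depends neither on $\mu$ nor on $p$. Such statistics are analogous to the standardized time series of Glynn and Iglehart (1990).

## 4. Confidence intervals

For the finite population quantity $\theta_N$ we need a consistent estimator of $\sigma^2$. Choose $L=L_N$ with $L\to\infty$ and $L/N\to0$, and put $K=\lfloor N/L\rfloor$. Let $T_1,\dots,T_K$ be the sums of $\psi_k$ over consecutive blocks of $L$ units, and let $\bar T$ be their mean. Define
$$\widehat\tau^2=\frac1{(K-1)L}\sum_{j<K}\frac{K-j}{K-j+1}\Big(T_j-\frac1{K-j}\sum_{i>j}T_i\Big)^2=\frac1{(K-1)L}\sum_{j\le K}(T_j-\bar T)^2.$$
The first expression is the quadratic variation of a discrete version of (3). By Helmert's identity it equals the second, which is the batch means estimator [cf. Carlstein (1986)]. In a survey, define also
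$$\widehat\sigma^2=\Big(\widehat\tau^2-\frac1N\sum_kI_k\frac{y_k^2}{\pi_k}+\widehat\theta_N^{\,2}\Big)^+.$$

**Theorem 4.1.** *If A1–A4 hold, then $\widehat\tau^2\to\tau^2$ in probability. In a survey, also $\widehat\sigma^2\to\sigma^2$ in probability.*

Let $q_\alpha$ be the $(1-\alpha/2)$-quantile of the standard normal law. Theorems 2.2, 3.1 and 4.1 immediately give the following.

**Corollary 4.2.** *Assume A1–A4 and $\sigma>0$. The interval $\widehat\theta_N\pm q_\alpha\widehat\tau N^{-1/2}$ has asymptotic coverage $1-\alpha$ for $\theta$, and at least $1-\alpha$ for $\theta_N$. In a survey,*
$$P\big(|\widehat Y-Y|\le q_\alpha\widehat\sigma N^{1/2}\,\big|\,\mathcal P_N\big)\to1-\alpha\quad\text{in probability}.$$

## 5. Comparison with the Deville–Tillé approximation

Both examples below satisfy A3 by Proposition 2.1(a). In each, the waiting units form a finite irreducible Markov chain, and $\sigma^2$ is the stationary mean of $(M_k-M_{k-1})^2$.

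### 5.1. The approximation can be too small

Let $p=1$, $a=1$, and fix an integer $m\ge3$. A unit is *small* ($\pi=1/m$, $z=1$) or *large* ($\pi=1-1/m$, $z=0$), each with probability $1/2$. Then $\sigma^2_{\rm DT}=(m-1)/(4m^2)$.

Let $j/m$ be the current probability of the waiting unit, with $j=0$ if there is none. The index $j$ performs a simple symmetric random walk modulo $m$, so its stationary law is uniform. Let $\alpha_j$ be the stationary probability that the waiting unit is small, given $j\ge1$.

A small arrival leading to $j$ becomes the waiting unit with probability $1/j$. A large one does so with probability $1/(m-j)$. Hence
$$\alpha_j=\frac12\Big(\frac1j+\frac{j-1}j\alpha_{j-1}\Big)+\frac12\cdot\frac{m-j-1}{m-j}\,\alpha_{j+1},\qquad1\le j<m,$$
and the solution is $\alpha_j=(m+1-j)/(m+2)$.

In state $j\ge1$, the product $\lambda_+\lambda_-$ is $j/m^2$ for a small arrival and $(m-j)/m^2$ for a large one. Also $\rho^2=1$ if the two units are of different kinds, and $\rho=0$ otherwise. Therefore
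$$\sigma^2=\frac1m\sum_{j=1}^{m-1}\frac{j(1-\alpha_j)+(m-j)\alpha_j}{2m^2}=\frac{m^2-1}{3m^2(m+2)},\qquad\frac{\sigma^2}{\sigma^2_{\rm DT}}=\frac{4(m+1)}{3(m+2)}>1.$$
For large $m$, a nominal 95% interval based on (1) has limiting coverage of about 91%.

### 5.2. The approximation can be too large

Let $\pi=1/2$ and $a=(1,X)^\top$, where $X=-1,0,1$ with probabilities $1/4,1/2,1/4$. Call these types $\mathsf L,\mathsf O,\mathsf R$, and let $z=1\{X=0\}$. Then $\sigma^2_{\rm DT}=1/16$.

In Table 1, a word lists the types waiting with current probability $1/2$. In states $\mathsf E$ and $\mathsf U$, the types $\mathsf L$ and $\mathsf R$ wait with current probabilities in $\{1/4,3/4\}$, equal in $\mathsf E$ and unequal in $\mathsf U$. Alternatives joined by "or" are equally likely.

*Table 1. Transitions and stationary law.*

| State | Arrival $\mathsf L$ | Arrival $\mathsf O$ | Arrival $\mathsf R$ | $32\times$ stationary probability |
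|---|---|---|---|---|
| $\varnothing$ | $\mathsf L$ | $\mathsf O$ | $\mathsf R$ | 5 |
| $\mathsf L$ | $\varnothing$ | $\mathsf{LO}$ | $\mathsf{LR}$ | 4 |
| $\mathsf R$ | $\mathsf{LR}$ | $\mathsf{OR}$ | $\varnothing$ | 4 |
| $\mathsf O$ | $\mathsf{LO}$ | $\varnothing$ | $\mathsf{OR}$ | 4 |
| $\mathsf{LO}$ | $\mathsf O$ | $\mathsf L$ | $\mathsf E^*$ | 3 |
| $\mathsf{OR}$ | $\mathsf E^*$ | $\mathsf R$ | $\mathsf O$ | 3 |
| $\mathsf{LR}$ | $\mathsf R$ | $\mathsf E^*$ | $\mathsf L$ | 3 |
| $\mathsf E$ | $\mathsf U$ | $(\varnothing\text{ or }\mathsf{LR})^*$ | $\mathsf U$ | 4 |
| $\mathsf U$ | $\mathsf E$ | $(\mathsf L\text{ or }\mathsf R)^*$ | $\mathsf E$ | 2 |

The starred transitions use the dependence $\mathsf L-2\mathsf O+\mathsf R=0$ and change $M$ by $\pm1/2$. The others leave $M$ unchanged. Starred transitions have stationary frequency $6/32$, so
$$\sigma^2=3/64=\tfrac34\,\sigma^2_{\rm DT}.$$
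Thus (1) fails even for an experiment with equal probabilities, an intercept and one covariate.

## 6. Proofs

We begin with a variance bound, which in essence is due to Chauvet (2014).

**Lemma 6.1.** *For any numbers $g_1,\dots,g_N$ determined by $\mathcal P_N$, the conditional second moments of $\sum g_k(I_k-\pi_k)$ and of $\sum g_k(\phi_k(N)-\pi_k)$ are at most $(p+1)\sum w_kg_k^2$.*

*Proof.* Count the landing as one more step. Each step moves at most $p+1$ coordinates. So the squared increment of the martingale $\sum g_k\phi_k$ is at most $(p+1)\sum g_k^2(\Delta\phi_k)^2$. The expected sum of $(\Delta\phi_k)^2$ over all steps is $w_k$. ∎

Now let units arrive indefinitely. The list of waiting units, with their values $(\pi_i,a_i,z_i,\phi_i)$, is a Markov chain $(s_t)$ with kernel $P$, started from the empty list $\varnothing$. Define the *load* $r(s)=\sum_{i\in s}\phi_ia_i$. Over any period of time,
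$$\text{change in }r=\sum_{\text{arrivals}}\pi_ka_k-\sum_{\text{units decided at }1}a_i.\tag{4}$$

Let $\Sigma$ be the support of $(\pi,a)$ in $(0,1)\times\mathbb R^p$. By (4) we may take as state space the lists with $(\pi_i,a_i)\in\Sigma$, linearly independent $a_i$, and $r(s)\in H$. Let $\mathcal S_R$ be the set of states with all $|a_i|\le R$.

The algorithm is invariant under invertible linear maps of $a$. By A2 we may therefore assume that $\Sigma$ contains points $(\pi^j,e_j)$, $j=1,\dots,p$, where $e_1,\dots,e_p$ is the standard basis. In particular $\mathbb Z^p\subset H$.

For small $\eta>0$, a unit is of *class $j$* if $(\pi,a)\in\Sigma$, $|\pi-\pi^j|\le\eta$ and $|a-e_j|\le\eta$. Let $\mu_\eta$ be the equal mixture of the $p$ laws obtained by conditioning $\mu$ on the classes.

Call a law of units *$c$-transversal* if, for every proper subspace $V$, it gives probability at least $c$ to the event
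$$c\le\pi\le1-c,\qquad|a|\le1/c,\qquad\operatorname{dist}(a,V)\ge c.\tag{5}$$
Every proper subspace is at distance at least $p^{-1/2}$ from some $e_j$. Hence, for some $c>0$, the law $\mu$ and all $\mu_\eta$ with small $\eta$ are $c$-transversal.

We need an elementary fact. Suppose that $|g_j|\le1/c$ and that $g_j$ is at distance at least $c$ from $V+\operatorname{span}(g_1,\dots,g_{j-1})$, for $j=1,\dots,l$. Then, for all real $t_j$,
$$\max_j|t_j|\le C_0\operatorname{dist}\Big(\sum_jt_jg_j,V\Big),\tag{6}$$
where $C_0$ depends only on $c$ and the dimension. Indeed, $c|t_l|$ is at most the distance on the right, and $t_{l-1},\dots,t_1$ are then bounded in turn.

**Lemma 6.2.** *Suppose the arrivals are i.i.d. with a $c$-transversal law. From any state, the expected number of arrivals until a given waiting unit $i$ is decided is at most $C(1+|a_i|^2)$, where $C=C(c,p)$.*

*Proof.* While $i$ waits, the other waiting units span a proper subspace. Call an arrival *transversal* if it satisfies (5) for this subspace, or if $i$ has already been decided. Divide the arrivals into blocks of length $p$. Call a block *good* if $i$ is waiting at its start and all its arrivals are transversal. Given the past, a block that starts with $i$ waiting is good with probability at least $c^p$.

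Consider a good block at whose end $i$ is still waiting, and consider one step in it. Among the units waiting just before this step, let $V$ be the span of those, other than $i$, that arrived before the block. Let $g_1,\dots,g_l$ be, in order of arrival, the vectors of the block's units that are waiting or just arriving.

These vectors satisfy the hypothesis of (6). Balance gives $\sum_j\Delta\phi_jg_j\in-\Delta\phi_ia_i+V$, so
$$\max_j|\Delta\phi_j|\le C_0|a_i|\,|\Delta\phi_i|.$$
At the end of the block at most $p$ units wait, and $i$ is among them. Hence one of the $p$ new units has been decided. It has moved by at least $c$ in at most $p$ steps, so some step has $C_0|a_i|\,|\Delta\phi_i|\ge c/p$.

Since $\phi_i$ is a martingale in $[0,1]$, we have $E\sum(\Delta\phi_i)^2\le1/4$. The expected number of good blocks is therefore at most $1+(C_0p|a_i|/c)^2/4$. The expected number of blocks that start with $i$ waiting is at most $c^{-p}$ times this. ∎

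Put $\beta(R)=C\,E[(1+|a|^2)1\{|a|>R\}]$, which tends to $0$ as $R\to\infty$. Summing the waiting times of the initial units and of the arrivals with $|a|>R'$, we obtain
$$E_s\,\#\{t<T:s_t\notin\mathcal S_{R'}\}\le Cp(1+R^2)+T\beta(R'),\qquad s\in\mathcal S_R.\tag{7}$$

The chain need not return to $\varnothing$, but it comes close. Let $\mathcal E_\varepsilon$ be the set of states in $\mathcal S_2$ whose current probabilities all lie within $\varepsilon$ of $\{0,1\}$. Let $\kappa_\varepsilon$ be the hitting time of this set.

**Lemma 6.3.** *For all $\varepsilon>0$ and $R<\infty$, we have $\sup_{s\in\mathcal S_R}P_s(\kappa_\varepsilon>T)\to0$ as $T\to\infty$.*

*Proof.* Call a state *clean* if every waiting unit belongs to one of the classes. The group $\mathbb T=H/\mathbb Z^p$ is compact. We find a target in $\mathbb T$ near which clean states lie in $\mathcal E_\varepsilon$, and then steer the load there.

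*Step 1: the target.* The identity component $H_0$ of $H$ is a linear subspace. Let $\mathcal J$ be the set of coordinates that do not vanish identically on $H_0$. Since $\mathbb T$ has finitely many components, there is an integer $q$ such that all coordinates outside $\mathcal J$ of elements of $H$ lie in $q^{-1}\mathbb Z$.

Choose $h\in H_0$ with $0<|h_j|<\min(\varepsilon,1)/4$ for all $j\in\mathcal J$. Choose $\gamma>0$ smaller than $1/q$ and than $|h_j|/2$ for all $j\in\mathcal J$. We claim that, for all small $\eta$, every clean state whose load is within $\gamma$ of $h+\mathbb Z^p$ lies in $\mathcal E_\varepsilon$.

Let $m_j$ be the sum of the current probabilities of the waiting units of class $j$. For $j\in\mathcal J$ we have $|m_j-r_j(s)|\le p\eta$. So $m_j$ is within $\varepsilon$ of an integer without being one, and class $j$ is represented.

If $\eta<1/q$, a unit of class $i$ has exactly the same coordinates outside $\mathcal J$ as $e_i$. The waiting units of the classes in $\mathcal J$ thus lie in $V=\operatorname{span}(e_j:j\in\mathcal J)$. By linear independence there is exactly one for each $j\in\mathcal J$, and together they span $V$.

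For $j\notin\mathcal J$, the number $m_j=r_j(s)$ is an integer. So class $j$ cannot have exactly one waiting unit. Nor can it have two or more, since the difference of two such vectors would lie in $V$. This proves the claim.

*Step 2: cleaning.* Start in $\mathcal S_R$, and let the arrivals have law $\mu_\eta$. By Lemma 6.2, after a fixed number of arrivals all initial units are decided with probability at least $1/2$. The state is then clean. Since $\mu_\eta$ has a bounded density with respect to $\mu$, the same event has probability bounded away from zero under $\mu$, uniformly over $\mathcal S_R$.

*Step 3: one move.* Fix $(\pi^0,a^0)\in\Sigma$, $i\in\{0,1\}$ and $\zeta>0$, and call $v=(\pi^0-i)a^0$ a *move*. From a clean state, generate $1+pn$ arrivals as follows.

- The first has law $\mu$ conditioned on $(\pi,a)$ lying within $\eta$ of $(\pi^0,a^0)$.
- The next $n$ have law $\mu_\eta$.
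- The last $(p-1)n$ are drawn from the classes so that each class receives exactly $n$ of these $pn$ arrivals.

The joint law of the arrivals has a bounded density with respect to the true one.

By Lemma 6.2, the first arrival is still waiting after the next $n$ with probability at most $C'/n$, where $C'$ does not depend on $\eta$. Its current probability is a martingale. So by that time it has been decided at the value $i$ with probability at least
$$\min(\pi^0,1-\pi^0)-\eta-C'/n.$$
On this event the final state is clean. By (4), the load has changed by
$$v+n\sum_j\pi^je_j+O(n\eta)\pmod{\mathbb Z^p}.$$
By Dirichlet's approximation theorem, there are arbitrarily large $n$ for which $n\sum_j\pi^je_j$ is within $\zeta/2$ of $\mathbb Z^p$. Fix such an $n$, large enough, and then take $\eta$ small. The move $v$ is now realized up to an error $\zeta$, with probability bounded away from zero uniformly over clean states.

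*Step 4: conclusion.* The closure in $\mathbb T$ of the finite sums of moves is a closed subsemigroup of a compact group, hence a subgroup. It contains $\pi^0a^0$ and $a^0$ for all $(\pi^0,a^0)\in\Sigma$, so it equals $\mathbb T$. By compactness there are a finite set of moves and an integer $n_0\geq1$ such that every point of $\mathbb T$ is within $\gamma/2$ of a sum of at most $n_0$ of these moves.

Take $\zeta=\gamma/(2n_0)$, and take $\eta$ small enough for Step 1 and for all these moves. Steps 1–3 then show that for each $R'$ there are $\ell$ and $\delta>0$ with
$$P_s(\kappa_\varepsilon\le\ell)\ge\delta,\qquad s\in\mathcal S_{R'}.$$
If the chain spends at least half of the times $t<T$ in $\mathcal S_{R'}$, it starts at least $\lfloor T/(2\ell)\rfloor$ nonoverlapping attempts of this kind. By (7) and Markov's inequality, for $s\in\mathcal S_R$,
$$P_s(\kappa_\varepsilon>T+\ell)\le(1-\delta)^{\lfloor T/(2\ell)\rfloor}+2Cp(1+R^2)/T+2\beta(R').$$
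Let $T\to\infty$ and then $R'\to\infty$. ∎

The next lemma is the only place where A3 is used. We write $\|\cdot\|$ for the total variation norm.

**Lemma 6.4.** *There are an integer $n$ and a nonzero finite measure $\nu$ such that*
$$\sup_{s\in\mathcal E_\varepsilon}\big\|(\nu-P^n(s,\cdot))^+\big\|\to0\qquad\text{as }\varepsilon\to0.$$

*Proof.* *Step 1: construction of $\nu$.* By A3 there are $j\in\{0,1\}^m$ and a set $G$ of $m$-tuples of units, with $\mu^m(G)>0$, such that the image of $\mu^m|_G$ under $\sum_k(\pi_k-j_k)a_k$ is absolutely continuous with respect to Haar measure. Shrinking $G$, we may assume that $c_1\le\pi_k\le1-c_1$ and $|a_k|\le1/c_1$ on $G$, for some $c_1>0$.

Starting from $\varnothing$, consider $m$ consecutive stretches of $\ell+1$ arrivals, and mark the first unit of each stretch. Condition on the marked units forming a given element of $G$. By Lemma 6.2 and the martingale property, the $k$th marked unit is decided at $j_k$ within its stretch with conditional probability at least $c_1-C(1+c_1^{-2})/\ell$, whatever happened before. This is positive for large $\ell$.

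Afterwards, with positive probability, at most $p$ further arrivals fall under case (i) and bring the number of waiting units to $p$.

A *pattern* $D\in\{0,1,*\}^n$ records which of the first $n$ units are decided at $0$, decided at $1$, or waiting at time $n$. We have shown that there are $n$ and a pattern $D$, with exactly $p$ stars and the values $j_k$ at the marked positions, for which the measure
$$\nu_0(d\omega)=q_0(\omega)\,1_G(\omega)\,\mu^n(d\omega)$$
is nonzero. Here $\omega$ is the sequence of arrivals, $1_G$ refers to its marked units, and $q_0(\omega)$ is the probability of $D$ given $\omega$, starting from $\varnothing$.

Let $\omega_*$ be the list of starred units, and put
$$g(\omega)=\sum_k\pi_ka_k-\sum_{k:D_k=1}a_k.$$
A state is a function $\Xi$ of its waiting units and its load, because their vectors are linearly independent. Extend $\Xi$ arbitrarily to arguments that do not come from a state. Let $\nu_1$ be the image of $\nu_0$ under $(\omega_*,g)$, and let $\nu$ be the image of $\nu_1$ under $\Xi$.

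We have $\nu_0\le1_G\,\mu^n$, and no marked unit is starred. Integrating first over the marked units shows that
$$\nu_1\ll\mu^p\otimes\text{Haar}.\tag{8}$$

*Step 2: continuity at the empty state.* Let $s$ run through a sequence of states in $\mathcal E_\varepsilon$ with $\varepsilon\to0$. Let $\bar\phi_i\in\{0,1\}$ be the integer nearest to $\phi_i$, for $i\in s$. Let $q_s(\omega)$ be the probability that, starting from $s$, the pattern is $D$ and each initial unit is decided at $\bar\phi_i$. We claim that
$$\liminf q_s(\omega)\ge q_0(\omega)\qquad\text{for every }\omega.\tag{9}$$

Fix $\omega$. In the reference run from $\varnothing$, give the initial units the constant values $\bar\phi_i$. We couple the two runs so that, after each arrival, the difference of their current probabilities tends to zero in probability.

Suppose this holds before arrival $k$. Fix one of the finitely many reference histories, with waiting set $B$. With probability tending to one, the waiting set of the perturbed run is $B\cup B'$, where the units in $B'$ have current probabilities within $o(1)$ of $\{0,1\}$.

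If $a_k$ is in the span of $B$, linear independence forces both runs to use the same direction $u$. The numbers $\lambda_\pm$ converge, so the two steps can be coupled as required.

If $a_k$ is not in the span of $B$, the reference run does not move. The perturbed run may move, along a direction $u$ that is nonzero on $B'$. Rescale it so that $\max_{B'}|u_i|=1$. The vectors of $B'$ are bounded, and those of $B\cup\{k\}$ are fixed and linearly independent. Hence $u$ is bounded. One of $\lambda_\pm$ is $o(1)$ and the other is at most $1$. So the variance $\lambda_+\lambda_-$ tends to zero, and the step is negligible. This completes the induction.

When the reference run ends in pattern $D$, we have $|B|=p$, and hence $B'$ is empty. All the other units are then decided, at their reference values. This proves (9).

*Step 3: translation.* On the event defining $q_s$, the final load is $g(\omega)+\tilde r$ by (4), where
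$$\tilde r=\sum_{i\in s}(\phi_i-\bar\phi_i)a_i\in H,\qquad|\tilde r|\le2p\varepsilon.$$
So $P^n(s,\cdot)$ dominates the image of $\min(q_s,q_0)1_G\,\mu^n$ under $\omega\mapsto\Xi(\omega_*,g(\omega)+\tilde r)$. Let $\nu_1^{\tilde r}$ be the translate of $\nu_1$ by $\tilde r$ in its last coordinate. Then
$$\|(\nu-P^n(s,\cdot))^+\|\le\int(q_0-q_s)^+\,d\mu^n+\|\nu_1^{\tilde r}-\nu_1\|.$$
The first term tends to zero by (9) and dominated convergence. The second does so by (8) and the continuity of translation in $L^1$. ∎

We now combine the lemmas by a minorization argument of the usual kind [see Meyn and Tweedie (2009)].

**Proposition 6.5.** *For every bounded measurable $f$, the averages $N^{-1}\sum_{t<N}f(s_t)$ of the chain started from $\varnothing$ converge in $L^1$ to a constant.*

*Proof.* Assume $0\le f\le1$. Put $F_T=T^{-1}\sum_{t<T}P^tf$ and
$$\Omega(R)=\limsup_{T\to\infty}\ \operatorname{osc}_{\mathcal S_R}F_T,\qquad\Omega=\sup_R\Omega(R)\le1.$$
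We first show that $\Omega=0$. Fix $R$. Choose $\varepsilon$ so that the supremum in Lemma 6.4 is at most $\|\nu\|/8$. By Lemma 6.3, choose $T_1$ so that $P_s(\kappa_\varepsilon>T_1)\le1/8$ on $\mathcal S_R$. Put $\kappa=\min(\kappa_\varepsilon,T_1)+n$.

For $s\in\mathcal S_R$, the law of $s_\kappa$ dominates $\nu$ up to a mass $\|\nu\|/4$. Any two such laws therefore have a common part of mass at least $\|\nu\|/2$. Since $\kappa$ is bounded, for any $\zeta>0$ there is $R'$ such that all these laws give mass at least $1-\zeta$ to $\mathcal S_{R'}$. Also, by the strong Markov property,
$$|F_T(s)-E_sF_T(s_\kappa)|\le(T_1+n)/T.$$
It follows that $\Omega(R)\le(1-\|\nu\|/2)\Omega+2\zeta$. As $R$ and $\zeta$ are arbitrary, $\Omega=0$.

For fixed $j$, the variables $f(s_{t+j})-P^jf(s_t)$ are bounded, and they are orthogonal when their indices $t$ differ by at least $j$. Hence, for fixed $T$,
$$N^{-1}\sum_{t<N}\big(f(s_t)-F_T(s_t)\big)\to0\quad\text{in }L^1.$$
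Together with (7), this gives
$$\limsup_{N\to\infty}E\Big|\frac1N\sum_{t<N}f(s_t)-F_T(\varnothing)\Big|\le\operatorname{osc}_{\mathcal S_R}F_T+\beta(R).$$
The right side can be made arbitrarily small by choosing first $R$ and then $T$. So the averages are Cauchy in $L^1$, and their limit is a limit of constants. ∎

**Proof of Theorem 2.2.** At any time at most $p$ units are waiting, so
$$\sup_t\big|N^{1/2}\eta_N(t)-M_{\lfloor Nt\rfloor}\big|\le p\max_{k\le N}|z_k|.\tag{10}$$
Since $Ez^2<\infty$, the right side is $o(N^{1/2})$ in $L^2$. It therefore suffices to treat $M$.

Suppose first that $z$ is bounded. Then the increments of $M$ are bounded by $(p+1)\|z\|_\infty$. Given $\mathcal P_N$ and the earlier steps, the $k$th increment has variance $v_k=\lambda_+\lambda_-\rho_k^2$ by (2), with $v_k=0$ in case (i). This is a bounded function of $s_{k-1}$ and of unit $k$. Let $f(s_{k-1})$ be its integral over unit $k$.

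Unconditionally, the variables $v_k-f(s_{k-1})$ are bounded martingale differences. By Proposition 6.5, there is a constant $\sigma^2$ such that
$$N^{-1}\sum_{k\le Nt}v_k\to\sigma^2t\quad\text{in }L^1,\qquad0\le t\le1.\tag{11}$$
Taking conditional expectations gives $E[M_N^2\mid\mathcal P_N]/N\to\sigma^2$ in $L^1$.

We use the following form of the martingale central limit theorem [see Helland (1982)]. If the increments of a sequence of martingales are bounded by constants tending to zero, and their conditional variances summed up to time $t$ converge in probability to $\sigma^2t$ for each $t$, then the martingales converge weakly to $\sigma W$.

Every subsequence has a further subsequence along which (11) holds conditionally on the population, almost surely, for all rational $t$. By monotonicity it then holds for all $t$. The cited theorem gives the conditional weak convergence.

For general $z$, put $z^{(l)}=z1\{|z|\le l\}$. The martingale $M$ is linear in $z$. By Lemma 6.1 and Doob's inequality,
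$$N^{-1}E\max_{n\le N}\big|M_n(z)-M_n(z^{(l)})\big|^2\le4(p+1)E\big[w(z-z^{(l)})^2\big].$$
The right side does not depend on $N$ and tends to zero as $l\to\infty$. Hence $\sigma(z^{(l)})$ converges to a limit $\sigma(z)$, and both assertions pass to the limit. ∎

**Proof of Proposition 2.1.** In case (a), let $l$ be the number of continuous coordinates. Some slice of $H$ in these coordinates has positive Lebesgue measure, so $H\supset\{0\}\times\mathbb R^l$ by Steinhaus' theorem. Thus $H=\Gamma\times\mathbb R^l$ with $\Gamma\subset q^{-2}\mathbb Z^{p-l}$. Haar measure is counting measure times Lebesgue measure, and $m=1$ works. In case (b), $H=\mathbb R^p$ and again $m=1$ works.

In case (c), let $V$ be the span of all partial derivatives of $\pi a$ and $(\pi-1)a$, at all points. Modulo $V$, both $a$ and $\pi a$ are constant. As $\pi$ is not constant, $a\in V$, and so $V=\mathbb R^p$ by A2.

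Choose $p$ of these derivatives that form a basis. This gives $j\in\{0,1\}^p$ such that $\sum_{k\le p}(\pi_k-j_k)a_k$, as a function of $p$ copies of the underlying vector, has a derivative of rank $p$ at one point. By analyticity the rank is $p$ almost everywhere. The sum therefore has a Lebesgue density, so $H=\mathbb R^p$ and A3 holds. ∎

**Proof of Proposition 2.3.** We have $\sigma^2=\lim EM_N^2/N$. Subtracting $a^\top b$ from $z$ does not change $M$. Hence Lemma 6.1 gives the upper bound, and $\sigma^2(a^\top b)=0$.

Put $e_k'=z_k-\bar z_k$. The flight depends only on the pairs $(\pi_k,a_k)$ and on its own randomization. Given these, the $e_k'$ are independent and centered. So
$$EM_N(z)^2=EM_N(\bar z)^2+\sum_kE\big[e_k'^2(\phi_k(N)-\pi_k)^2\big].$$
Given $\mathcal P_N$, the mean of $(\phi_k(N)-\pi_k)^2$ is $w_k$ minus the mean of $\phi_k(N)(1-\phi_k(N))$. At most $p$ of the latter products are nonzero. The last sum therefore differs from $NE[we'^2]$ by at most $pE\max_ke_k'^2=o(N)$. This proves the decomposition.

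Finally, suppose that $z$ is not almost surely linear in $a$. Then the vectors $g=(a,z)$ are not concentrated on a proper subspace of $\mathbb R^{p+1}$, so their law is $c$-transversal there for some $c>0$. The vectors $g_i$ of the waiting units always span a proper subspace. Given the past, a block of $p+1$ arrivals therefore consists of transversal arrivals with probability at least $c^{p+1}$.

In each step of such a block, $\sum_i\Delta\phi_ig_i=(0,\Delta M)$. As in Lemma 6.2, inequality (6) shows that each unit of the block moves by at most $C_0|\Delta M|$. One of these $p+1$ units is decided within the block, so some step has $|\Delta M|\ge c/((p+1)C_0)$. Thus $EM_N^2$ grows at least linearly in $N$, and $\sigma^2>0$. ∎

**Proof of Theorem 3.1.** We have
$$N^{-1/2}\sum_{k\le Nt}(\psi_k-\theta)=\eta_N(t)+N^{-1/2}\sum_{k\le Nt}(d_k-\theta).$$
The last term is a function of the population and obeys Donsker's theorem. By the conditional convergence in Theorem 2.2, the two terms converge jointly to independent limits. Their sum thus converges to $\tau\widetilde W$, with $\widetilde W$ a standard Wiener process.

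The map (3) is linear, is continuous from $D[0,1]$ to $D[0,T]$ in the uniform norm, and annihilates the function $t\mapsto t$. It sends $\widetilde W$ to a standard Wiener process $W$; this is the one-dimensional case, with constant score, of Theorem 3.1 in Can et al. (2015). Finally,
$$\operatorname{Cov}\big(W(t),\widetilde W(1)\big)=t-\int_0^t\frac{1-s}{1-s}\,ds=0.$$
By joint normality, $Z=\widetilde W(1)$ is independent of $W$. ∎

**Proof of Theorem 4.1.** Suppose first that $z$ and $d$ are bounded. Put $m_k=M_k-M_{k-1}+d_k-\theta$. These are bounded martingale differences for the filtration that reveals one unit and one step at a time.

The increment of $M$ is centered given unit $k$ and the past. So $m_k$ has conditional variance $f(s_{k-1})+\operatorname{Var}d$, with $f$ as in the proof of Theorem 2.2. By Proposition 6.5, $(KL)^{-1}\sum_{k\le KL}m_k^2\to\tau^2$ in probability.

Let $U_j$ be the sum of the $m_k$ over block $j$. The difference $\sum_jU_j^2-\sum_{k\le KL}m_k^2$ is a sum of martingale differences with total variance $O(NL)$, so it is $o_P(N)$. By (10), $T_j-L\theta-U_j$ is bounded uniformly in $j$ and $N$. Since $L\to\infty$, it follows that
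$$(KL)^{-1}\sum_j(T_j-L\theta)^2\to\tau^2\quad\text{in probability}.$$
Replacing $L\theta$ by $\bar T$ changes this expression by $(\bar T-L\theta)^2/L=O_P(1/K)$. Hence $\widehat\tau^2\to\tau^2$.

In general, $\widehat\tau$ is a seminorm of the pair $(z,d)$. Applying Lemma 6.1 to each block gives
$$E\widehat\tau^2\le\frac{2K}{K-1}\big((p+1)E[wz^2]+\operatorname{Var}d\big).$$
Apply this bound to the parts of $z$ and $d$ removed by truncation, and let the truncation level tend to infinity. This gives $\widehat\tau^2\to\tau^2$ in probability.

In a survey, $g=y^2/\pi=\pi z^2$ is integrable. Lemma 6.1 and truncation show that $N^{-1}\sum(I_k-\pi_k)g_k\to0$ in $L^1$. Therefore $N^{-1}\sum I_ky_k^2/\pi_k\to Ey^2$ in probability. Since $\widehat\theta_N\to Ey$, we conclude that $\widehat\sigma^2\to\tau^2-\operatorname{Var}y=\sigma^2$. ∎
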